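# Exact Phase Border and Bistability of a Driven-Dissipative Bose Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider lattice bosons in which engineered dissipation builds up a condensate while the onsite interaction dephases it. Gutzwiller theory has predicted a single continuous transition to a thermal state, with analytical results restricted to small density. We obtain the stability border of the thermal state in closed form at every filling, and the weak-coupling threshold of the density-wave instability as an elementary function of the filling. We then drop the factorization ansatz and treat the full master equation with all-to-all coupling. We prove that the thermal state outlives every power of the system size whenever it is linearly stable, and that at high filling the condensate does so in an overlapping range of parameters. The many-body system is therefore bistable.

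## I. Introduction

A suitably designed reservoir can lock the phases of neighboring lattice sites and pump bosons into a pure condensate [1]. This dark state is not an eigenstate of the onsite interaction, so the unitary and dissipative parts of the dynamics compete.

Diehl *et al.* [2] and Tomadin, Diehl, and Zoller [3] studied this competition with a Gutzwiller ansatz for mixed states. They found a continuous transition into a thermal state and a long-wavelength instability of the condensate. Both borders were computed analytically for filling $n\ll1$ and numerically up to $n=1$. They found no sign of coexisting stable states, and took the point where the thermal state becomes stable as the end of the condensed phase.

Later work includes matrix product simulations of chains [4] and a study of the Liouvillian spectrum with added dephasing [5]; see Ref. [6] for a review. Exact results exist for hard-core analogs [7] and for bounded local Hilbert spaces with independent dephasing [8]. The Gutzwiller dynamics of the closed Bose-Hubbard model has been derived rigorously in high dimension [9]. To our knowledge, neither border is known analytically at general filling, and neither phase has been established for the interacting soft-core master equation.

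In this paper we calculate both borders at arbitrary filling. Our main result concerns the exact dynamics on the complete graph. We prove that both phases exist as states of superpolynomial lifetime, and that they coexist at high filling. In that regime the thermal border does not mark the end of the condensate.

Sec. II defines the model. Secs. III and IV derive the two borders, Sec. V proves the many-body results, and Sec. VI concludes. The appendices contain the technical estimates. Sec. IV is a perturbative calculation, and no other section depends on it.

## II. The model and its mean field equation

We consider $N$ bosons on $L$ sites, each with $z$ neighbors. With time in units of $1/(2z\kappa)$, where $\kappa$ is the dissipation rate, the master equation of Refs. [2,3] reads

$$\partial_t\rho=-i[H,\rho]+\frac1z\sum_{\{\ell\ell'\}}\mathcal D[c_{\ell\ell'}]\rho,\qquad c_{\ell\ell'}=(b_\ell^\dagger+b_{\ell'}^\dagger)(b_\ell-b_{\ell'}),\tag{1}$$

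$$H=-\frac jz\sum_{\{\ell\ell'\}}(b_\ell^\dagger b_{\ell'}+{\rm h.c.})+\frac u2\sum_\ell \hat n_\ell(\hat n_\ell-1).\tag{2}$$

Each bond is counted once, and $\mathcal D[c]\rho=c\rho c^\dagger-\frac12\{c^\dagger c,\rho\}$. The couplings are $u=U/(2z\kappa)>0$ and $j=J/(2\kappa)\ge0$. We also use the ratio $\theta=j/(nu)=zJ/(nU)$. Throughout, $c$ and $C$ denote positive constants independent of $L$.

In the Gutzwiller approximation, a normal-ordered onsite observable with symbol $f(\alpha,\alpha^*)$ obeys $\partial_t\langle f\rangle=\langle\mathcal Gf\rangle$, where

$$\begin{aligned}\mathcal G={}&\Big\{\big[\chi+(1+ij)\psi-\alpha-\psi^*\alpha^2-iu|\alpha|^2\alpha\big]\partial+\tfrac12\big[m-(1+iu)\alpha^2\big]\partial^2+{\rm c.c.}\Big\}\\&+\big(n'+|\alpha|^2-2\,{\rm Re}\,\psi^*\alpha\big)\partial\partial^*.\end{aligned}\tag{3}$$

Here $\partial=\partial/\partial\alpha$, and $\psi,m,\chi,n'$ are the averages over the neighbors of $\langle b\rangle,\langle b^2\rangle,\langle b^\dagger b^2\rangle,\langle\hat n\rangle$. This is the hierarchy of App. D of Ref. [3], written as a differential operator.

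For a homogeneous state of filling $n$, it takes the form

$$\partial_t\rho=\mathcal F(\rho)=\mathcal L_0\rho+\sum_{i=1}^6\phi_i\mathcal B_i\rho,\tag{4}$$

$$\mathcal L_0=-\tfrac{iu}2[\hat n(\hat n-1),\cdot\,]+(n+1)\mathcal D[b]+n\mathcal D[b^\dagger]+\mathcal D[\hat n].$$

The vector $\boldsymbol\phi$ lists the real and imaginary parts of $\psi,m,\chi$. The superoperators $\mathcal B_i$ have degree at most three in $b,b^\dagger$. The thermal state $\rho^{\rm th}\propto[n/(n+1)]^{\hat n}$ is always stationary.

## III. Stability of the thermal state at arbitrary filling

### A. The characteristic equation

We perturb $\rho^{\rm th}$ by $Xe^{\lambda t+i\mathbf q\cdot\ell}$. Averaging over neighbors multiplies the mean fields by the structure factor $\epsilon\in[-1,1]$, with $\epsilon=1$ at $\mathbf q=0$. The diagonals $X_{\nu+d,\nu}$ in Fock space decouple.

On each diagonal, $\mathcal L_0$ has nonnegative off-diagonal entries, and $u$ enters only through imaginary diagonal entries. Its propagator is therefore bounded entrywise by the one at $u=0$. At $u=0$ the moments $\langle b\rangle$, $\langle b^\dagger b^2\rangle$, $\langle b^2\rangle$ obey a triangular system with decay rates $1,2,3$. Hence

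$$|\boldsymbol\phi(e^{t\mathcal L_0}X)|\le Ce^{-t}\|X\|,\qquad\|X\|={\rm Tr}\big|(1+\hat n)^{3/4}X(1+\hat n)^{3/4}\big|.\tag{5}$$

Only $|d|=1$ can be unstable:

- For $d=0$, the density relaxes at the rate $1-\epsilon$, and the remaining modes relax under $\mathcal L_0$.
- For $|d|\ge3$, there is no mean field feedback.
- For $d=2$, the source $\frac12[b^\dagger,[b^\dagger,\rho^{\rm th}]]$ has nonnegative entries. The feedback gain for ${\rm Re}\,\lambda\ge0$ is thus at most $\int_0^\infty e^{-3t}dt=1/3$.

For $d=1$ we write ${\rm Tr}[b^{\dagger\nu}b^{\nu+1}X]=(\nu+1)!\,n^\nu Y_\nu$. Equation (3) gives

$$\begin{aligned}\partial_tY_\nu={}&\nu Y_{\nu-1}-[1+(1+iu)\nu]Y_\nu-iun(\nu+2)Y_{\nu+1}\\&+\epsilon[\Sigma-(1+n)\nu Y_0],\qquad\Sigma=(1+ij)Y_0+2nY_1 .\end{aligned}\tag{6}$$

The first line describes a thermal Kerr oscillator, whose response is known [10]. Starting from $Y_\nu=1$, it is solved by $Y_\nu=Q^{-2}(\tilde Q/Q)^\nu$, where

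$$\dot Q=\tfrac12Q+iun\tilde Q,\qquad \dot{\tilde Q}=Q-(\tfrac12+iu)\tilde Q,\qquad Q(0)=\tilde Q(0)=1.$$

This yields $Q=e^{-iut/2}[\cosh(\Delta t/2)+\beta\sinh(\Delta t/2)]$, with

$$\Delta=\sqrt{(1+iu)^2+4iun},\qquad\beta=\frac{1+iu(1+2n)}{\Delta}.$$

We take $\Delta$ in the first quadrant. Then ${\rm Re}\,\beta>0$, and $\zeta=(\beta-1)/(\beta+1)$ satisfies $|\zeta|<1$. The response function is

$$G(\lambda)=\int_0^\infty\frac{e^{-\lambda t}}{Q(t)^2}\,dt=(1-\zeta)^2\sum_{k\ge0}\frac{(k+1)\zeta^k}{\lambda-iu+(k+1)\Delta}.\tag{7}$$

The feedback can be expressed through $G$ alone. Let $R$ be the resolvent of the first line of Eq. (6), and let $\mathbf 1$ and $\boldsymbol\nu$ be the sequences $Y_\nu=1$ and $Y_\nu=\nu$. Applying that line to $\mathbf1$ shows that

$$iu(1+n)R\boldsymbol\nu=\mathbf 1-(\lambda+1+2iun)R\mathbf 1,\qquad(R\mathbf 1)_0=G .$$

An eigenvector satisfies $Y=\epsilon R[\Sigma\mathbf 1-(1+n)Y_0\boldsymbol\nu]$. The row $\nu=0$ of Eq. (6) gives $\Sigma=Y_0[\lambda+1-iu(1+ij)]/(\epsilon-iu)$, so $Y_0\neq0$. The zeroth component of the eigenvector equation then becomes

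$$\boxed{\ \epsilon^2+u^2=\epsilon\,G(\lambda)\big[\epsilon(\lambda+1+2iun)+u^2(1+2n+ij)\big].\ }\tag{8}$$

The steps are reversible, so every root gives an eigenvector. The thermal state is linearly stable exactly when Eq. (8) has no root with ${\rm Re}\,\lambda\ge0$.

On the homogeneous border we set $\epsilon=1$ and $\lambda=-i\omega$, and obtain

$$\frac{1+u^2}{G(-i\omega)}=1+i(2un-\omega)+u^2(1+2n+ij).\tag{9}$$

The real part relates $\omega$ to $u$. The imaginary part then gives $j$ explicitly.

### B. Limiting cases

*Small filling.* To first order in $n$, the relevant root at $\epsilon=1$ is

$$\lambda=ij+2n\,\frac{(1-iu)(1+ij)}{2+i(u+j)}.\tag{10}$$

Its real part vanishes at $u=j+\sqrt{2+2j^2}$. For $z=2$ this is the border $U=2J+\sqrt{8J^2+32\kappa^2}$ of Ref. [3].

*Strong interaction.* Let $u\to\infty$ at fixed $n$ and $j$. Then $\Delta=iu+1+2n+O(1/u)$, $\zeta\to n/(n+1)$, and $\lambda G=O(u)$. A root with ${\rm Re}\,\lambda\ge0$ would require $1/G=\epsilon(1+2n+ij)+o(1)$.

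The poles in Eq. (7) are a distance of order $u$ apart, so a single term $k$ must dominate. That term gives ${\rm Re}\,(1/G)\ge(1+2n)|\zeta|^{-k}|1-\zeta|^{-2}-o(1)$, which exceeds $1+2n$. The thermal state is therefore stable at large $u$ for every filling.

*High filling.* Let $n\to\infty$ at fixed $u$ and $\theta$, and set $\lambda=-iun\sigma$. App. A shows that Eq. (8) converges, uniformly in ${\rm Im}\,\sigma\ge0$ and in $\epsilon$, to

$$\epsilon^2+u^2=\epsilon\,g(\sigma)\big[\epsilon(2-\sigma)-2iu+\theta u^2\big],\qquad g(\sigma)=\int_0^\infty\frac{Ie^{-I}}{I-\sigma}\,dI.\tag{11}$$

Both $g$ and $\sigma g$ are bounded, so Eq. (11) reads $1=\epsilon\theta g+O(1/u)$.

We have ${\rm Im}\,g>0$ unless $\sigma$ is real and nonpositive, in which case $0<g\le1$. Moreover, $g\to0$ at infinity. For $\theta<1$, the quantity $|1-\epsilon\theta g|$ is thus bounded away from zero. We conclude:

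> For $0\le\theta<1$, $u\ge u_0(\theta)$, and $n\ge n_0(\theta,u)$, the thermal state is linearly stable at all wave vectors.

The mechanism is Landau damping, as for the incoherent state of coupled oscillators [11]. In particular, the critical interaction at $J=0$ does not diverge with the filling.

## IV. Dynamical instability of the condensate at arbitrary filling

Setting $f=|\alpha|^2$ in Eq. (3) gives a continuity equation that involves no truncation,

$$\partial_tn_\ell=\frac1z\sum_{\ell'}\Big\{n_{\ell'}-n_\ell+2\,{\rm Re}\big[\psi_\ell^*\chi_{\ell'}-\psi_{\ell'}^*\chi_\ell+ij\psi_\ell^*\psi_{\ell'}\big]\Big\},\tag{12}$$

where $\psi_\ell$ and $\chi_\ell$ are the onsite moments.

Consider a homogeneous condensate rotating as $e^{-i\mu(n)t}$. A slow phase modulation $\vartheta$ and a density modulation $\delta n$ are coupled by $\partial_t\vartheta=-\mu'\delta n$ and $\partial_t\delta n=2S(1-\epsilon)\vartheta$. To leading order in $\mathbf q$,

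$$\lambda^2=-2S\mu'(1-\epsilon),\qquad S=j|\psi|^2+2\,{\rm Im}\,\psi^*\chi.\tag{13}$$

The condensate is unstable when $S\mu'<0$.

We evaluate $S$ to first order in $u$ and $j$, assuming a regular expansion about the coherent state with $\psi=\sqrt n$. Moments containing both $b^\dagger-\psi$ and $b-\psi$ have no source at this order. Hence $m=n+\delta m$, $\chi=\psi(n+\delta m)$, and $\mu=un-j$.

On holomorphic functions of $Z=\psi(\alpha+\psi)$, the unperturbed generator is $-(Z-2n)[(1+Z)\partial_Z+\frac12Z\partial_Z^2]$. We choose the entire function $f$ with

$$\partial_Zf=h(Z)=\frac{2Z-1+e^{-2Z}}{Z^2}.$$

The unperturbed generator maps $f$ to $-2\psi(\alpha-\psi)$, whose expectation value vanishes. Stationarity of $\langle f\rangle$ in the rotating frame leaves only the first-order terms evaluated at $\alpha=\psi$:

$$h(2n)\,\delta m+\tfrac12h'(2n)\,(\delta m-iun)=0.$$

We insert the solution in $S=n(j+2\,{\rm Im}\,\delta m)$ and use $\mu'=u>0$. The condensate is unstable for

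$$\frac{zJ}U<\frac{2n\,[\,2n-1+(2n+1)e^{-4n}\,]}{8n^2-4n+1-e^{-4n}}.\tag{14}$$

The right-hand side behaves as $n$ at small filling and saturates at $1/2$ at high filling. The truncated equations of Refs. [2,3] gave the same scaling $J\sim nU$ at small filling, but with larger prefactors ($9/2z$ in Ref. [2] and $9/8$ for the chain in Ref. [3]). Equation (14) gives $1/z$.

## V. Bistability of the many-body dynamics

### A. Coexistence of the two phases

We now consider Eq. (1) on the complete graph, with $z=L$ and $N=\lfloor nL\rfloor$. We use neither a factorization nor a Fock space cutoff. Up to a constant, the hopping term is $-j\hat N_0$, where $\hat N_0=L^{-1}\sum_{\ell,\ell'}b_\ell^\dagger b_{\ell'}$. We prove two statements about the condensate fraction $f_0(t)=\langle\hat N_0\rangle_t/N$.

**Thermal phase.** Let $n,u>0$ and $j\ge0$, and suppose that Eq. (8) with $\epsilon=1$ has no root with ${\rm Re}\,\lambda\ge0$. Starting from the maximally mixed $N$-particle state, for every $M$,

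$$\lim_{L\to\infty}\ \sup_{t\le L^M}f_0(t)=0.\tag{15}$$

**Condensed phase.** Let $\theta>1/4$ and $u\ge u_1(\theta)$. There are constants $C$ and $n_1$, depending only on $\theta$ and $u$, with the following property. For $n\ge n_1$, starting from the dark state, for every $M$,

$$\liminf_{L\to\infty}\ \inf_{t\le L^M}f_0(t)\ge1-Cn^{-2/3}.\tag{16}$$

By Sec. III B, **both statements hold together for $nU/4<zJ<nU$**, once $u$ and then $n$ are taken large enough. The two evolutions remain distinguishable through $\hat N_0/N$, so the mixing time of Eq. (1) exceeds every power of $L$.

### B. Phase space dynamics and a trapping criterion

The Husimi function $\pi^{-L}\langle\boldsymbol\alpha|\rho|\boldsymbol\alpha\rangle$ is a probability density, and we denote its expectation values by $\mathbb E$. (Phase space methods have also been applied to metastability in collective spins [12].)

We set $a_\ell=\alpha_\ell/\sqrt n$, $I=|a|^2$, and $r=1+|a|$. A bar denotes the average over sites. In this section the mean fields are the random variables

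$$\psi=\overline a,\qquad m=\overline{a^2},\qquad\chi=\overline{Ia}.$$

One has $\mathbb E|\psi|^2=(\langle\hat N_0\rangle+1)/(nL)$.

We call an event *negligible* if its probability is at most $Ce^{-cL}$ in every $N$-particle state. In each such state, $nL\overline I$ has the Gamma distribution of shape $N+L$. Any fixed deviation of $\overline I$ from $1+1/n$ is therefore negligible.

App. B shows that $\partial_t\mathbb EF=\mathbb E\mathcal AF$ holds exactly, with

$$\begin{aligned}\mathcal A={}&\sum_\ell\Big\{v_\ell\partial_\ell+\tfrac12[m-(1-iu)a_\ell^2]\partial_\ell^2+{\rm c.c.}\Big\}+\frac1L\sum_{\ell<\ell'}|a_\ell+a_{\ell'}|^2(\partial_\ell-\partial_{\ell'})(\partial_\ell^*-\partial_{\ell'}^*),\\v_\ell={}&n(\chi-\psi^*a_\ell^2-iuI_\ell a_\ell+i\theta u\psi)-\psi-(1-2iu-2/L)a_\ell .\end{aligned}\tag{17}$$

The second-order part is not positive, so $\mathcal A$ does not define a diffusion process. We use only pointwise bounds on $\mathcal AF$ and the positivity of the density.

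For a function $W(a,\psi)$, we define the *mean field drift* of $\overline W$ as $\overline{(n\mathcal A_1+\mathcal A_2)W}$. Here $\mathcal A_1$ is the derivative along the flow

$$a'=\chi-\psi^*a^2-iuIa+i\theta u\psi,\qquad\psi'=(1-iu)\chi-\psi^*m+i\theta u\psi,\tag{18}$$

and

$$\begin{aligned}\mathcal A_2={}&\big\{[(2iu-1)a-\psi]\partial_a+(2iu-2)\psi\partial_\psi+\tfrac12[m-(1-iu)a^2]\partial_a^2+{\rm c.c.}\big\}\\&+(I+2\,{\rm Re}\,\psi^*a+\overline I)\,\partial_a\partial_a^* .\end{aligned}\tag{19}$$

The drift $\dot\Phi$ of a function $\Phi$ of several such averages follows from the chain rule. If the site average is replaced by a single-site Husimi distribution, $\dot\Phi$ is the Gutzwiller time derivative.

We call $W$ *admissible* if it is a real multiple of $I^6$ plus a remainder $\tilde W$ obeying $|\nabla_a^s\nabla_\psi^{s'}\tilde W|\le Cr^{11-s}$ for $s+s'\le2$. Let $\Phi$ be a $C^2$ function of finitely many averages of admissible functions. App. B shows that, wherever $\overline{r^{12}}$ is bounded,

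$$\mathcal AF(\Phi)=F'(\Phi)\big[\dot\Phi+O(L^{-1/12})\big]+F''(\Phi)\,O(L^{-1/12}).\tag{20}$$

Suppose now that $\overline{r^{12}}$ is bounded on $\{\Phi\le2\}$. Suppose also that $\dot\Phi\le-c$ on the shell $1<\Phi<2$, outside a negligible event. Then, for every $M$,

$$\mathbb P_t(\Phi\ge2)\le\mathbb P_0(\Phi>1)+C_M\,t\,L^{-M}.\tag{21}$$

To see this, let $F$ rise from 0 to 1 across the shell, with $F'\propto\varphi^{12M}$ and $\varphi=(\Phi-1)(2-\Phi)$. Outside the negligible event, Eq. (20) gives

$$\mathcal AF\le C\varphi^{12M-1}(-c\varphi+CL^{-1/12})\le C_ML^{-M}.$$

On the negligible event, $\mathcal AF$ is bounded by a power of $L$. Integrating $\partial_t\mathbb EF$ proves Eq. (21). It remains to construct $\Phi$ for each phase.

### C. Persistence of the condensate

In this subsection, constants other than those in Eqs. (20) and (21) do not depend on $n$. We define

$$\xi=\psi^*a=x+iy,\qquad p=I-1,\qquad D=|\xi-1|^2,\qquad\Omega=1+|\xi|^2,$$

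and

$$w_0=\frac{p^2}2-\frac{2py}u+\frac{4y^2}{u^2}\ \ge\frac{p^2}4,\qquad w=w_0+\theta D-\frac{16y^3}{3u^3\Omega}+\frac{\delta\,y(x-1)}{u\Omega}.\tag{22}$$

The leading part $p^2/2+\theta D$ is the classical energy. The other terms cancel its oscillating contributions, in the spirit of the correctors used for anharmonic chains [13].

We measure the deviation of the mean fields from their coherent values by

$$\eta=\big||\psi|^2-1\big|+|m-\psi^2|+|\chi-\psi|.$$

App. C shows that for $\theta>1/4$, small $\delta$, and $u\ge u_1(\theta)$, the function $w$ is comparable to $p^2+D$. It also shows that

$$\mathcal A_1w\le-cD+C\eta\, r\sqrt w\qquad(\eta\le1/2).\tag{23}$$

Assume that $\overline I\le2$ and $\eta\le\eta_0n^{-1/2}$, with $\eta_0$ small. We estimate the drift of $w^3$ in two regions.

*Large amplitudes.* Equation (19) gives $\mathcal A_2I^6=(-12-30+36)I^6+O(r^{11})$. Hence $\mathcal A_2w^3\le-5w^3$ for $r$ above some $r_0$. In this region $D\ge cr^2$ and $w$ is of order $r^4$, so

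$$n\mathcal A_1w\le n(-cr^2+C\eta r^3)\le Cn\eta^2r^4\le w/3 .$$

*Bounded amplitudes.* For $r\le r_0$ we have $w\le C(D+\eta^2)$, so Eq. (23) gives $\mathcal A_1w\le-cw+C\eta^2$. Since $|\nabla w|^2\le Cw$, we also have $|\mathcal A_2w^3|\le Cw^2$. The drift of $w^3$ is thus at most $w^2(C-cnw)$.

Together, for large $n$, the two regions give

$$(n\mathcal A_1+\mathcal A_2)w^3\le-w^3+C_1n^{-2}.\tag{24}$$

We set $\Phi=n^2\overline{w^3}/(2C_1)$ and check that the assumption on $\eta$ holds whenever $\Phi\le2$. In that case $\overline w\le Cn^{-2/3}$. Since $\overline\xi=|\psi|^2$, we have $||\psi|^2-1|\le\overline D^{1/2}\le1/2$ and

$$\overline{|a-\psi|^2}\le\overline D/|\psi|^2\le C\overline w.$$

The deviations of the mean fields are quadratic in the fluctuations:

$$\overline I-|\psi|^2=\overline{|a-\psi|^2},\qquad m-\psi^2=\overline{(a-\psi)^2},\qquad\chi-\psi=\overline p\,\psi+\overline{p(a-\psi)} .$$

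Outside a negligible event, $|\overline p|\le2/n$. It follows that $\eta\le Cn^{-2/3}$, which is below $\eta_0n^{-1/2}$ for large $n$.

Equation (24) now gives $\dot\Phi\le-1/2$ on the shell. On $\{\Phi\le2\}$, the function $w^3$ is admissible and $\overline{r^{12}}$ is bounded. Equation (21) therefore applies.

In the dark state, $|\psi|^2\to1$ as $L\to\infty$, and the deviations $a_\ell-\psi$ are Gaussian with variance of order $1/n$. Thus $\Phi=O(1/n)$ with probability tending to one. By Eq. (21), the bound $|\psi|^2\ge1-Cn^{-2/3}$ persists up to time $L^M$ with probability tending to one. This proves Eq. (16).

The same inequalities apply to the homogeneous Gutzwiller equation (4) on any lattice. Every solution with finite moments that starts from the coherent state keeps $\Phi\le1$, and so remains condensed for all times.

### D. Persistence of the thermal state

We now fix $n,u,j$ as in Eq. (15). We first control large occupations. For $\overline I\le1+2/n$ and $|\chi|\le1$, App. C gives $\mathcal A_1w_0=O(r^3)$. The estimate of $\mathcal A_2$ at large amplitudes then yields

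$$(n\mathcal A_1+\mathcal A_2)w_0^3\le-w_0^3+C_0 .\tag{25}$$

We enlarge $C_0$ so that it exceeds the thermal average of $w_0^3$. We then choose $K$ such that $\overline{w_0^3}\le C_0+3$ implies $\overline{r^{12}}\le K$.

Let $\mathcal K$ be the set of single-site states with filling $n$ whose Husimi average of $r^{12}$ is at most $K$. These states have bounded $\langle\hat n^6\rangle$. Hence $\mathcal K$ is compact in the norm of Eq. (5), and $\mathcal F$ and the $\mathcal B_i$ are continuous on it.

*A Lyapunov functional for Eq. (4).* Put $X=\rho-\rho^{\rm th}$ and $\mathcal MX=\mathcal L_0X+\sum_i\phi_i(X)\mathcal B_i\rho^{\rm th}$. Then $\mathcal F(\rho)=\mathcal MX+\sum_i\phi_i\mathcal B_iX$.

By Duhamel's formula, $\boldsymbol\phi(e^{t\mathcal M}X)$ solves a Volterra equation. Its kernel and its forcing are $O(e^{-t})$, by Eq. (5). The Paley-Wiener theorem [14] states that an integrable matrix kernel $k$ has an integrable resolvent if $\det[1-\hat k(\lambda)]\neq0$ for ${\rm Re}\,\lambda\ge0$.

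Zeros of this determinant are eigenvalues of $\mathcal M$ with $|d|=1,2$. Our hypothesis and Sec. III A exclude them from ${\rm Re}\,\lambda\ge0$, and hence from ${\rm Re}\,\lambda\ge-2\gamma$ for some small $\gamma>0$. Applying the theorem to $e^{2\gamma t}k$ gives

$$|\boldsymbol\phi(e^{t\mathcal M}X)|\le Ce^{-2\gamma t}\|X\|.$$

For traceless $X$, the Hilbert-Schmidt norm satisfies $\|e^{t\mathcal L_0}X\|_2\le Ce^{-t/2}\|X\|$. Off the diagonal, this follows from the term $\mathcal D[\hat n]$, which commutes with the rest of $\mathcal L_0$. On the diagonal, $\mathcal L_0$ is a branching process with immigration, in which the descendants of $\nu$ initial particles survive with probability at most $\nu e^{-t}$.

We can therefore define two bounded quadratic forms,

$$V_1=\int_0^\infty e^{2\gamma t}|\boldsymbol\phi(e^{t\mathcal M}X)|^2dt,\qquad V_2=\int_0^\infty\|e^{t\mathcal L_0}X\|_2^2\,dt .\tag{26}$$

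On $\mathcal K$, their derivatives along $\mathcal F$ obey

$$\dot V_1\le-|\boldsymbol\phi|^2-2\gamma V_1+C|\boldsymbol\phi|\sqrt{V_1}\,\max_i\|\mathcal B_iX\|,\qquad\dot V_2\le-\|X\|_2^2+C|\boldsymbol\phi| .$$

In a neighborhood of $\rho^{\rm th}$ in $\mathcal K$, the first bound implies $\dot V_1\le-|\boldsymbol\phi|^2/2-\gamma V_1$. There, $V=V_2+\Lambda V_1$ satisfies

$$\dot V\le-\|X\|_2^2-\gamma\Lambda V_1+C/\Lambda .\tag{27}$$

By compactness, the sets $\{V_2\le3s\}$ shrink to $\rho^{\rm th}$ as $s\to0$, and $V_2\ge s/4$ implies $\|X\|_2\ge c(s)>0$.

Fix a tolerance $\delta_0>0$. Choose $s$ small and then $\Lambda$ large. On $\{V\le3s\}$ we then have $|\chi|<1$, $|\psi|^2<\delta_0$, and $\dot V<s/4$. If in addition $V\ge s/2$, then $\dot V<-c$.

*Transfer to the many-body system.* App. D establishes two facts:

1. On $\mathcal K$, both $V$ and $\dot V$ are approximated uniformly by $\tilde V$ and its drift, where $\tilde V\ge0$ is a quadratic polynomial in the Husimi averages of finitely many smooth, compactly supported functions.
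2. Take any weak neighborhood of the Husimi distributions of $\mathcal K$. The event that $\overline{r^{12}}\le K$ while the empirical distribution of the $a_\ell$ lies outside this neighborhood is negligible.

We evaluate $\tilde V$ on site averages. Among distributions with $\overline{r^{12}}\le K$, the quantities $\tilde V,\dot{\tilde V},\psi,\chi$ are weakly continuous. Outside a negligible event, the conditions $\overline{r^{12}}\le K$ and $\tilde V\le2s$ therefore imply

$$|\chi|\le1,\qquad|\psi|^2\le\delta_0,\qquad\dot{\tilde V}\le s/2,\qquad\text{and}\quad\dot{\tilde V}\le-c\ \text{ if }\ \tilde V\ge3s/4 .$$

We now set

$$\Phi=\tilde V/s+\big(\overline{w_0^3}-C_0-1\big)_+^3 .$$

On $\{\Phi\le2\}$ we have $\overline{r^{12}}\le K$. By Eq. (25), the second term has nonpositive drift, and its drift is at most $-1$ when it exceeds $1/4$. On the shell, either this happens or $\tilde V\ge3s/4$. In both cases $\dot\Phi\le-c$, so Eq. (21) applies.

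The Husimi function of the maximally mixed state depends only on $\overline I$. The empirical distribution thus converges, with all moments, to the Gaussian Husimi distribution of $\rho^{\rm th}$. Hence $\mathbb P_0(\Phi>1)\to0$.

It follows that $|\psi|^2\le\delta_0$ up to time $L^M$ with probability tending to one. The remaining event contributes $o(1)$ to $\mathbb E|\psi|^2$, because $|\psi|^2\le\overline I$ and $\overline I$ has a bounded second moment. Since $\delta_0$ is arbitrary, this proves Eq. (15).

## VI. Conclusions

We have extended the analytical phase diagram from small density to all fillings, through Eqs. (8) and (14). We have also shown that the competition between interaction and engineered dissipation produces two distinct long-lived phases of the exact master equation. At high filling they coexist, and an almost pure condensate survives where the thermal state is already stable. The single continuous transition found at low filling therefore does not describe the whole phase diagram.

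The many-body proofs hold on the complete graph and do not cover finite-dimensional lattices. They do not decide which phase dominates the finite-size steady state in the bistable region. The condition $zJ>nU/4$ comes from our Lyapunov function, and we do not claim that it is sharp. The filling at which bistability first appears remains open.

## Appendix A: The response function at high filling

At fixed $u$, we have $\Delta/\sqrt n\to2\sqrt{iu}$ and $\beta/\sqrt n\to\sqrt{iu}$. Hence $h_n(\tau)=Q(\tau/n)^{-2}$ converges to $(1+iu\tau)^{-2}$ locally uniformly, together with its derivative.

Let $s=\tau\,{\rm Re}\,\Delta/(2n)$. For $\tau\ge\tau_0(u)$ and large $n$, we have $|\beta|\tanh s\ge2$. It follows that

$$|Q|\ge|\beta|\sinh s-\cosh s\ge\tfrac12|\beta|\sinh s\ge c\tau,\qquad|dQ/d\tau|\le C\cosh s\le C|Q| .$$

Thus $|h_n|+|h_n'|\le C(1+\tau)^{-2}$, and both functions converge in $L^1$. Now

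$$nG=\int_0^\infty e^{-\lambda\tau/n}h_n\,d\tau,\qquad\lambda G=1+\int_0^\infty e^{-\lambda\tau/n}h_n'\,d\tau .$$

We insert $(1+iu\tau)^{-2}=\int_0^\infty Ie^{-I-iuI\tau}dI$. This gives $iunG\to g$ and $\lambda G\to-\sigma g$, uniformly for ${\rm Re}\,\lambda\ge0$, which is Eq. (11). The same integrals show that $|g|\le\pi/2$ and $|\sigma g|\le3$.

## Appendix B: The Husimi generator and its finite-size terms

On the Husimi function $P$, left multiplication acts as $b^\dagger\to\alpha^*$ and $b\to\alpha+\partial^*$. For one bond, we define

$$\alpha_\pm=\alpha_\ell\pm\alpha_{\ell'},\quad\partial_\pm=\partial_\ell\pm\partial_{\ell'},\quad\mathsf c=\alpha_+^*\alpha_-,\quad\mathsf V=\alpha_+\partial_-,\quad\mathsf W=\alpha_-\partial_+ .$$

Then $c_{\ell\ell'}\rho\to(\mathsf c+\mathsf V^*)P$ and $c_{\ell\ell'}^\dagger\rho\to(\mathsf c^*+\mathsf W^*)P$. Right multiplication by the adjoint operators gives the complex conjugates.

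Both vector fields are divergence free, and $\mathsf V\mathsf c=2|\alpha_+|^2$. After integration by parts, $\mathcal D[c_{\ell\ell'}]$ acts on test functions as $\frac12(\mathsf c^*\mathsf W-\mathsf c\mathsf V-\mathsf V\mathsf W+{\rm c.c.})+\mathsf V\mathsf V^*$. Explicitly, this is

$$\Big\{\big[\alpha_{\ell'}^*(\alpha_{\ell'}^2-\alpha_\ell^2)-\alpha_+\big]\partial_\ell+\tfrac12(\alpha_{\ell'}^2-\alpha_\ell^2)\partial_\ell^2+(\ell\leftrightarrow\ell')+{\rm c.c.}\Big\}+|\alpha_+|^2\partial_-\partial_-^* .$$

On each site, the interaction gives $-iu(|\alpha|^2-2)\alpha\partial+\frac{iu}2\alpha^2\partial^2+{\rm c.c.}$, and the hopping gives $ij\overline\alpha\,\partial+{\rm c.c.}$ Summing over bonds and rescaling yields Eq. (17).

Let $W$ be admissible and let $\overline{r^{12}}$ be bounded, so that $\max_\ell r_\ell\le CL^{1/12}$. With a real constant $c_W$,

$$\partial_\ell\overline W=\frac{c_WI_\ell^5a_\ell^*+O(r_\ell^{10})}L,\qquad\nabla_\ell\nabla_{\ell'}\overline W=\frac{\delta_{\ell\ell'}}L\nabla_a^2W+\frac{O(r_\ell^{10}+r_{\ell'}^{10})}{L^2}.$$

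The second-order coefficients of $\mathcal A$ are $O(r_\ell^2)$ on the diagonal and $O[(r_\ell^2+r_{\ell'}^2)/L]$ off it. Therefore $\mathcal A\overline W$ differs from the mean field drift by $O(1/L)$.

The chain rule also produces terms bilinear in first derivatives. Their diagonal part of degree 24 is proportional to

$$\big[-\tfrac12(1-iu)-\tfrac12(1+iu)+1\big]I_\ell^{12}=0 .$$

The remaining diagonal part is $O(L^{-2}\sum_\ell r_\ell^{23})=O(L^{-1/12})$. The off-diagonal part is $O(\overline{r^{13}}\;\overline{r^{11}}/L)=O(L^{-11/12})$. This proves Eq. (20).

## Appendix C: The derivative of $w$

For bounded mean fields, Eq. (18) gives $\psi'=iu(\theta-1)\psi+O(\eta)$. Up to errors $O(\eta r)$,

$$p'=-2xp+2\theta uy,\qquad x'=1-x^2+y^2+u(p+\theta)y,\qquad y'=-2xy-upx+\theta u(1-x).$$

We write $\simeq$ for equality up to $O(\eta r\sqrt{p^2+D})$. Direct differentiation gives

$$\begin{aligned}(p^2/2)'&\simeq-2xp^2+2\theta upy,\\(-2py/u)'&\simeq2xp^2+8xyp/u-4\theta y^2-2\theta p(1-x),\\(4y^2/u^2)'&\simeq-8xyp/u-16xy^2/u^2+8\theta y(1-x)/u,\\(\theta D)'&\simeq-2\theta D(1+x)-2\theta upy .\end{aligned}$$

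In the sum of the first three lines, all terms of order $r^5$ and $r^4$ cancel. This gives $\mathcal A_1w_0=O(r^3)$ for any bounded mean fields, as used in Sec. V D.

Now let $\eta\le1/2$, so that $\Omega$ is of order $r^2$. We have $p=|\xi|^2-1+O(\eta r^2)$ and $r\sqrt D\le C\sqrt{p^2+D}$. In the steps below we may therefore replace $p$ by $\Omega-2$ within the stated error.

The identity $D(1+x)+(|\xi|^2-1)(1-x)=2y^2$ gives

$$(w_0+\theta D)'\simeq-8\theta y^2-16xy^2/u^2+8\theta y(1-x)/u .$$

Using $\Omega'=-2x(\Omega-2)+2\theta uy+O(\eta r^2)$, we find for the last two terms of $w$

$$\Big(\frac{y^3}\Omega\Big)'\simeq-3uxy^2+O(uy^2),$$

$$\Big(\frac{y(x-1)}\Omega\Big)'\simeq-u(x-1)^2\,\frac{x^2+x+\theta}\Omega+O(uy^2+D).$$

For $u\ge1$, the constants in the displayed $O$ terms depend only on $\theta$. The first relation cancels the term $xy^2$.

For $\theta>1/4$ we have $x^2+x+\theta\ge c(1+x^2)=c(\Omega-y^2)$, and $(x-1)^2\le2\Omega$ always holds. Hence

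$$w'\le-8\theta y^2+\delta\big[Cy^2-c(x-1)^2\big]+CD/u+O\big(\eta r\sqrt{p^2+D}\big).$$

We take $\delta$ small and then $u$ large. The last two terms in Eq. (22) are $O(D/u)$ for all $a$ and $\psi$, so

$$p^2/4+\theta D/2\le w\le C(p^2+D).$$

This proves Eq. (23).

## Appendix D: From single-site states to site averages

*Approximation of $V$.* With $X=\rho-({\rm Tr}\rho)\rho^{\rm th}$, we have $V=q(\rho,\rho)$ and $\dot V=2q(\rho,\mathcal F(\rho))$ for a bounded, nonnegative bilinear form $q$. Truncation in Fock space converges to the identity uniformly on the compact set $\mathcal K\cup\mathcal F(\mathcal K)$. It therefore suffices to approximate finitely many matrix elements.

The operators $\int f(\alpha)|\alpha\rangle\langle\alpha|\,d^2\alpha$ with $f\in C_c^\infty$ are norm dense in the compact operators. This follows from the Hahn-Banach theorem, since a trace-class operator with vanishing Husimi function is zero. Each matrix element is thus approximated, uniformly on sets of bounded trace norm, by the Husimi average of such an $f$. Substituting these averages into $q$ defines $\tilde V$.

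*Empirical distributions.* The probability distributions with $\overline{r^{12}}\le K$ form a weakly compact set. By a finite covering, it suffices to show that each member $\mu_0$ that does not come from $\mathcal K$ has a negligible neighborhood in this set.

If the mean of $I$ under $\mu_0$ differs from $1+1/n$, this follows from the Gamma law of Sec. V B. Otherwise, $\mu_0$ is not the Husimi distribution of any state.

The Husimi distributions form a convex set. This set is weakly closed: along a weak-* convergent subsequence of states, the densities converge pointwise and are uniformly bounded. We can therefore separate $\mu_0$ from it by a bounded continuous function $f$,

$$\int f\,d\mu_0>f_*\equiv\sup_\rho\mathbb E_\rho f ,$$

where the supremum runs over all single-site states.

The many-body expectation value of a product of single-site functions is that of a tensor product of single-site operators. For any many-body state and small $s>0$, this gives

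$$\mathbb E\,e^{sL\overline f}\le\Big(\sup_\rho\mathbb E_\rho e^{sf}\Big)^L\le e^{L(sf_*+Cs^2)} .$$

By Markov's inequality, any fixed excess of $\overline f$ over $f_*$ is negligible, as required.

## References

[1] S. Diehl, A. Micheli, A. Kantian, B. Kraus, H. P. Büchler, and P. Zoller, Nat. Phys. **4**, 878 (2008).

[2] S. Diehl, A. Tomadin, A. Micheli, R. Fazio, and P. Zoller, Phys. Rev. Lett. **105**, 015702 (2010).

[3] A. Tomadin, S. Diehl, and P. Zoller, arXiv:1011.3207.

[4] L. Bonnes, D. Charrier, and A. M. Läuchli, arXiv:1405.5036.

[5] T. Haga, Phys. Rev. B **110**, 104303 (2024).

[6] R. Fazio, J. Keeling, L. Mazza, and M. Schirò, arXiv:2409.10300.

[7] S. Caspar, F. Hebenstreit, D. Mesterházy, and U.-J. Wiese, Phys. Rev. A **93**, 021602 (2016).

[8] Y. Liu and M. Xu, arXiv:2612.01765.

[9] S. Farhat, D. Périce, and S. Petrat, arXiv:2501.05304.

[10] M. I. Dykman and M. A. Krivoglaz, Sov. Phys. Rev. **5**, 265 (1984); A. McDonald and A. A. Clerk, arXiv:2109.13221.

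[11] S. H. Strogatz, R. E. Mirollo, and P. C. Matthews, Phys. Rev. Lett. **68**, 2730 (1992).

[12] K. Ptaszyński, M. Chudak, and M. Esposito, arXiv:2604.15091.

[13] M. Hairer and J. C. Mattingly, Commun. Pure Appl. Math. **62**, 999 (2009).

[14] G. Gripenberg, S.-O. Londen, and O. Staffans, *Volterra Integral and Functional Equations* (Cambridge University Press, 1990), Chap. 2.
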